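\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}
\usepackage{parskip}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\spt}{spt}
\newcommand{\CD}{\mathrm{CD}^e}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ball}{\mathsf{B}}

\title[Harnack Inequalities on the JKO Scheme]{Li--Yau and Aronson--B\'enilan Harnack Inequalities on the JKO Scheme under a Ricci Curvature Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

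\begin{document}

\begin{abstract}
We prove Harnack inequalities of Li--Yau and Aronson--B\'enilan type for the JKO scheme of the heat and porous medium equations. They hold in every dimension, on convex domains, on complete manifolds with non-negative Ricci curvature, and on metric measure spaces satisfying the entropic curvature-dimension condition. A first inequality is valid for every time step and every initial measure. A second one has the optimal constants, up to an error controlled by the number of steps alone. We deduce differential inequalities, and we show that Perelman's Harnack inequality for the heat kernel holds for the scheme with no error term. The proofs rest on a two-point maximum principle which needs no regularity of optimal maps.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article establishes Harnack inequalities for the JKO approximation of
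\[
    \partial_t \rho_t = \Delta \rho_t^m, \qquad m \geq 1,
\]
under the sole assumption that the Ricci curvature is non-negative. There is no restriction on the dimension, on the time step, or on the initial measure, and the underlying space need not be smooth.

Define the pressure $p = P(\rho)$ by $P(r) = \frac{m}{m-1} r^{m-1}$ if $m>1$ and $P(r) = \log r$ if $m=1$. In dimension $N$, set $\gamma := N(m-1)$. On a manifold with $\Ric \geq 0$, solutions satisfy
\begin{equation} \label{eq:AB}
    \Delta p_t \geq -\frac{N}{(\gamma+2)t}.
\end{equation}
This is due to Li and Yau \cite{LY} for $m=1$, and to Aronson and B\'enilan \cite{AB} for $m>1$ in $\R^N$; see \cite{LNVV} for $m>1$ on manifolds. Its integrated form is the sharp Harnack inequality \cite{LY, AuBa}: for $R>1$,
\begin{equation} \label{eq:sharp}
    P(\rho_t(x)) \leq P\big(R^{\frac{N}{\gamma+2}} \rho_{Rt}(y)\big) + \frac{d(x,y)^2}{2(\gamma+2)(R^{\frac{2}{\gamma+2}}-1)\,t}.
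\end{equation}
For $m=1$ there are two well-known refinements: Hamilton's matrix inequality \cite{Ham}, and Perelman's inequality for the fundamental solution \cite{Per}, proved on a fixed manifold by Ni \cite{Ni}. The Li--Yau inequality also extends to $\mathrm{RCD}$ spaces \cite{GM}.

The equation is the Wasserstein gradient flow of an internal energy $\mathcal{E}_m$ \cite{JKO, Otto}, and its solutions are approximated by the scheme
\begin{equation} \label{eq:JKO}
    \rho_{k+1} = \argmin \; \mathcal{E}_m + \frac{1}{2\tau} W_2^2(\cdot,\rho_k).
\end{equation}
Whether the scheme inherits the above inequalities has been studied in three papers. Lee \cite{Lee} proved a matrix inequality and a Harnack inequality for the heat equation on the flat torus, for regular data and small $\tau$. Coudreuse \cite{C1} obtained the asymptotically optimal matrix inequality on the torus, for arbitrary data and with potential and interaction terms. The Harnack inequality derived there is not sharp, and recovering the sharp one is left open. In \cite{C2}, he proved a discrete form of \eqref{eq:AB} in dimensions one and two, on the torus, the whole space, half-spaces, quarter-spaces and cubes, and observed that higher dimensions and other domains require new ideas. We also mention \cite{DM} for a one-dimensional particle scheme.

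The method of \cite{Lee, C1, C2} is to differentiate the Monge--Amp\`ere equation twice. It meets three obstacles. For the estimate of \cite{C2}, the resulting matrix inequality can be exploited only in dimension at most two. Boundary maxima can be handled only on special domains. Finally, on a manifold the computation involves curvature terms which a Ricci bound does not control, and optimal maps can be discontinuous even for smooth densities \cite{Loe}.

We avoid differentiating altogether. Our starting point is the following observation. Suppose that $(x,y)$ minimizes
\[
    b\,p_l(y) - a\,p_k(x) + \frac{d(x,y)^2}{2\delta}.
\]
Then $\nabla p_l(y)$ and $\nabla p_k(x)$ are both tangent to the geodesic from $y$ to $x$. Hence $y$, $x$ and their images under the optimal maps of the scheme lie on a single geodesic. Along one geodesic, a Ricci bound is enough to compare the Jacobians of the two maps, and these Jacobians are ratios of densities. We make this rigorous by replacing points with measures and using the displacement convexity of the entropy.

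Several ingredients have precedents in continuous time. Harnack inequalities were proved by multi-point maximum principles by Andrews, Hauer and Slegers \cite{AHS1, AHS2}, and by Jeffres and Li \cite{JL}. Doubling of variables with an entropy penalization is used for Hamilton--Jacobi equations on the Wasserstein space, for instance by Daudin and Seeger \cite{DS}. The propagation of Laplacian bounds along geodesics by the Hopf--Lax formula is central in the work of Mondino and Semola \cite{MS}. Our iteration against a comparison sequence follows the pattern of \cite{Lee, C1}.

\subsection{Main results}

We work on a metric measure space $(X,d,\mm)$ satisfying the condition $\CD(0,N)$ of \cite{EKS}, recalled in Section \ref{sec:prelim}. Examples are the closed convex domains of $\R^N$, the complete $N$-dimensional manifolds with $\Ric \geq 0$, and the $\mathrm{RCD}(0,N)$ spaces. A \emph{JKO flow} is a sequence solving \eqref{eq:JKO}, started from any probability measure $\rho_0$ with finite second moment. We write $p_k = P(\rho_k)$.

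\begin{theorem}[Harnack inequality at every step] \label{thm:exact}
Let $X$ satisfy $\CD(0,N)$, and let $m \geq 1$, $\tau>0$. Define $B_0 = 0$ and $B_k>0$ by $B_k - B_{k-1} = B_k^{-\gamma}$. Then every JKO flow satisfies, for all $1 \leq k < l$ and almost all $x,y$,
\begin{equation} \label{eq:exact}
    P\big(B_k^N \rho_k(x)\big) \leq P\big(B_l^N \rho_l(y)\big) + \frac{d(x,y)^2}{2\tau (B_l - B_k)}.
\end{equation}
For $m=1$ this reads
\[
    \rho_k(x) \leq \Big(\frac{l}{k}\Big)^N \rho_l(y) \exp\Big( \frac{d(x,y)^2}{2(l-k)\tau} \Big).
\]
\end{theorem}

For the heat equation on compact spaces we also treat negative lower bounds on the curvature (Proposition \ref{prop:negative}). This covers all closed manifolds and Fokker--Planck equations with smooth potentials.

The constants in \eqref{eq:exact} are not those of \eqref{eq:sharp}. The second theorem recovers the optimal ones.

\begin{theorem}[Asymptotically sharp Harnack inequality] \label{thm:sharp}
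Let $m \geq 1$, $N \geq 1$ and $\epsilon \in (0,\frac12)$. There is $k_\epsilon$, depending only on $m,N,\epsilon$, with the following property. If $k \geq k_\epsilon$ and $R := l/k \in [1+\epsilon, 1/\epsilon]$, then every JKO flow, with any step $\tau$, on any $\CD(0,N)$ space, satisfies for almost all $x,y$
\[
    P(\rho_k(x)) \leq P\big((1+\epsilon) R^{\frac{N}{\gamma+2}} \rho_l(y)\big) + \frac{(1+\epsilon)\, d(x,y)^2}{2(\gamma+2)(R^{\frac{2}{\gamma+2}}-1)\,k\tau}.
\]
\end{theorem}

We call a flow \emph{regular} if either $m>1$ and $\rho_0$ has compact support, or $m=1$ and $X$ is compact. Thus every flow on a compact space is regular. For regular flows the densities are continuous, and both theorems hold at every point. On smooth spaces we obtain differential inequalities.

\begin{theorem}[Differential inequalities] \label{thm:diff}
\leavevmode
\begin{enumerate}
    \item Let $X$ be a complete $N$-dimensional manifold with $\Ric \geq 0$, or a closed convex domain of $\R^N$. For every regular flow, every $\tau>0$ and every $k \geq 1$,
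    \begin{equation} \label{eq:diff}
        \Delta p_k + \frac{|\nabla p_k|^2}{2m\rho_k^{m-1}} \geq -\frac{N}{\tau B_k^{\gamma+1}} \geq -\frac{N}{k\tau}
    \end{equation}
    in the sense of distributions in the interior of $\{\rho_k>0\}$.
    \item Let $m=1$ and let $X$ be a closed $N$-dimensional manifold with $\Ric \geq 0$. Given $\epsilon>0$ and $0<t_0<t_1$, there is $\tau_0>0$, independent of $\rho_0$, such that for $\tau \leq \tau_0$ and $t_0 \leq k\tau \leq t_1$ the function $\log \rho_k$ is $C^2$ and
    \[
        \Delta \log \rho_k \geq -(1+\epsilon)\frac{N}{2k\tau}.
    \]
    If moreover the sectional curvature is non-negative and $\Ric$ is parallel, then $D^2 \log \rho_k \succeq -\frac{1+\epsilon}{2k\tau}$.
\end{enumerate}
\end{theorem}

For $m=1$, inequality \eqref{eq:diff} is exactly the case $\alpha=2$ of the Li--Yau family $|\nabla p|^2 - \alpha\, \partial_t p \leq \frac{N\alpha^2}{2t}$, once $\partial_t p$ is replaced by $\Delta p + |\nabla p|^2$. The last theorem is both free of error terms and sharp.

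\begin{theorem}[Perelman's inequality on the JKO scheme] \label{thm:Perelman}
Let $m=1$, let $X$ be a closed $N$-dimensional manifold with $\Ric \geq 0$, and let $\rho_0$ be the Dirac mass at a point $o$. Define $\sigma_0=0$ and $\sigma_k>0$ by $\sigma_k - \sigma_{k-1} = \tau/\sigma_k$, and write $\rho_k = (2\pi\sigma_k^2)^{-N/2} e^{-F_k}$. Then for every $\tau>0$ and $k \geq 1$,
\[
    F_k \leq \frac{d(o,\cdot)^2}{2\sigma_k^2} \qquad \text{and} \qquad \frac{\sigma_k^2}{2}\big(2\Delta F_k - |\nabla F_k|^2\big) + F_k - N \leq 0,
\]
the second inequality being in the sense of distributions.
\end{theorem}

These are the inequalities of Cheeger--Yau \cite{CY} and Perelman--Ni \cite{Per, Ni}, with the time replaced by $\sigma_k^2/2 \sim k\tau$. In $\R^N$, $\rho_k$ is the Gaussian of variance $\sigma_k^2$, and both are equalities for every $k$ and $\tau$.

To our knowledge, these are the first Harnack inequalities for the JKO scheme on curved spaces, on general convex domains, and for $m>1$ in dimension three or more. Two things are not done here. We do not treat fast diffusion. For $m>1$, we obtain the sharp inequality in the form \eqref{eq:sharp} but not in the form \eqref{eq:AB}, since \eqref{eq:diff} contains a gradient term.

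\subsection{Organization of the paper}

\begin{itemize}
    \item Section \ref{sec:prelim} recalls the curvature condition and the properties of the scheme that we use.
    \item Section \ref{sec:max} proves the two-point maximum principle.
    \item Section \ref{sec:Harnack} proves Theorems \ref{thm:exact} and \ref{thm:sharp}.
    \item Section \ref{sec:appl} derives bounds on the densities, and proves Theorems \ref{thm:diff} and \ref{thm:Perelman}.
    \item Appendix \ref{app:A} contains the proofs of the preliminary results.
    \item Appendix \ref{app:B} contains the regularity estimate used for Theorem \ref{thm:diff}(2).
\end{itemize}

\subsection{Notations and Conventions}

\begin{itemize}
    \item The space $(X,d)$ is geodesic and its closed balls $\ball(x,r)$ are compact. The measure $\mm$ has full support and is finite on balls. Manifolds are connected and carry their volume measure.
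    \item An absolutely continuous measure is identified with its density with respect to $\mm$. We set $\Ent(\rho) = \int \rho \log \rho \dd\mm$, and $\Ent = +\infty$ on other measures.
    \item Replacing $d$ by $d/\sqrt{\tau}$ reduces the scheme to $\tau=1$, and changes a curvature bound $-K$ into $-K\tau$. We take $\tau=1$ in the proofs of Sections \ref{sec:max} and \ref{sec:Harnack}.
\end{itemize}

\section{Preliminaries on the Curvature Condition and on the JKO Scheme} \label{sec:prelim}

\subsection{The entropic curvature-dimension condition}

\begin{definition}[\cite{EKS}]
Let $K \geq 0$, $N \geq 1$ and $U := \exp(-\Ent/N)$. The space satisfies $\CD(-K,N)$ if any two probability measures $\mu_0,\mu_1$ with finite entropy and second moment are joined by a $W_2$-geodesic $(\mu_s)_{s \in [0,1]}$ such that
\begin{equation} \label{eq:CD}
    U(\mu_s) \geq \frac{\sinh((1-s)\vartheta)}{\sinh \vartheta} U(\mu_0) + \frac{\sinh(s\vartheta)}{\sinh \vartheta} U(\mu_1), \qquad \vartheta = \sqrt{K/N}\, W_2(\mu_0,\mu_1).
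\end{equation}
When $\vartheta=0$ the coefficients are $1-s$ and $s$.
\end{definition}

On a weighted manifold this is equivalent to $\Ric_N \geq -K$, and it holds on $\mathrm{RCD}(-K,N)$ spaces \cite{EKS}. It passes to closed convex domains of $\R^N$.

For compactly supported measures, the entropy of $\mu_1$ need not be finite. Indeed, we can approximate $\mu_1$ by measures of finite entropy supported in a fixed ball, extract a limit of the geodesics, and use the lower semi-continuity of $\Ent$. Taking $K=0$, $\mu_0$ uniform on $\ball(x,r)$ and $\mu_1$ the Dirac mass at $x$ gives $\mm(\ball(x,sr)) \geq s^N \mm(\ball(x,r))$. So $\mm$ is doubling and has polynomial growth.

\subsection{The JKO scheme}

We set $\mathcal{E}_1 = \Ent$ and, for $m>1$, $\mathcal{E}_m(\rho) = \int \frac{\rho^m - \rho}{m-1} \dd\mm$, with value $+\infty$ on measures without a density. These energies are non-decreasing in $m$. If $X$ is compact or has polynomial growth, they are bounded below by $-C - C\int d(o,\cdot) \dd\rho$, and they are narrowly lower semi-continuous on sets of bounded second moment. The direct method and strict convexity then give a unique minimizer in \eqref{eq:JKO}; see \cite{AGS, San}. We fix an optimal plan $\pi_k$ with first marginal $\rho_k$ and second marginal $\rho_{k-1}$.

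The next two statements are of a standard nature and are proved in Appendix \ref{app:A}.

\begin{proposition}[Optimality conditions] \label{prop:opt}
For a regular flow and $k \geq 1$, the density $\rho_k$ is continuous and compactly supported, and it is positive if $m=1$. On $\{\rho_k>0\}$, $p_k$ coincides with $\max_{z \in \spt\rho_{k-1}} [\varphi(z) - \frac{1}{2\tau} d(\cdot,z)^2]$ for some continuous $\varphi$. Moreover, for all $(y,z) \in \spt \pi_k$ and all $x \in X$,
\begin{equation} \label{eq:opt}
    p_k(y) + \frac{d(y,z)^2}{2\tau} \leq p_k(x) + \frac{d(x,z)^2}{2\tau}.
\end{equation}
\end{proposition}

\begin{lemma}[Reduction to regular flows] \label{lem:reduction}
Let $X$ satisfy $\CD(0,N)$, and fix $\tau$ and $1 \leq k<l$. Let $m_n>1$ be a non-increasing sequence converging to $m$, and let $\Lambda_n \to \Lambda>0$, $D_n \to D>0$. Suppose that every regular flow with exponent $m_n$ satisfies
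\[
    P(\rho_k(x)) \leq P(\Lambda_n \rho_l(y)) + \frac{d(x,y)^2}{2D_n} \qquad \text{for all } x,y.
\]
Then every flow with exponent $m$ satisfies this inequality with the constants $\Lambda, D$, whenever $x$ and $y$ are Lebesgue points of $\rho_k$ and $\rho_l$.
\end{lemma}

\section{A Two-Point Maximum Principle for the JKO Scheme} \label{sec:max}

Consider a regular flow with $\tau=1$, and indices $k \geq 1$, $l \geq 2$. Fix $a,b>0$ and $\delta \geq 1/b$, and set
\[
    \Phi(x,y) := b\,p_l(y) - a\,p_k(x) + \frac{d(x,y)^2}{2\delta}, \qquad \Phi_* := \inf \Phi.
\]
If $m>1$ we assume that $\Phi_*<0$. The infimum is then attained, because $p_l \geq 0$ and $p_k$ has compact support. If $m=1$ it is attained because $X$ is compact. Put
\[
    (r_0,r_1,r_2,r_3) := \Big(0,\ \frac1b,\ \delta,\ \delta+\frac1a\Big).
\]

\begin{definition}[Chain]
A \emph{chain} is a quadruple $(y,y',x,x')$ such that $\Phi(x,y) = \Phi_*$, $(x,x') \in \spt\pi_k$, and the four points are the positions at times $r_0,r_1,r_2,r_3$ of a minimizing geodesic of constant speed. We denote this speed by $w \geq 0$.
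\end{definition}

\begin{theorem}[Two-point maximum principle] \label{thm:max}
Let $X$ satisfy $\CD(0,N)$. Choose $\ell_0 \geq r_3$ and set $\ell_i := \ell_0 - r_i$. If $k=1$, assume that $\ell_3=0$. Suppose that $\rho_{l-1}(y')>0$ for every chain. Then there is a chain such that
\begin{equation} \label{eq:max}
    b\,\ell_0\ell_1 \log \frac{\ell_1^N \rho_{l-1}(y')}{\ell_0^N \rho_l(y)} \leq a\,\ell_2\ell_3 \log \frac{\ell_3^N \rho_{k-1}(x')}{\ell_2^N \rho_k(x)},
\end{equation}
where the right-hand side is $0$ if $\ell_3=0$.

If $m=1$, $a=b=\delta=1$, and $X$ is compact and only satisfies $\CD(-K,N)$, the same holds with $K\ell_1^2w^2$ added to the right-hand side.
\end{theorem}

\begin{proof}
Define $\lambda \in (0,1]$ by $\lambda = b\ell_0\ell_1/(b\ell_0\ell_1 + a\ell_2\ell_3)$. If $\ell_3=0$ then $\lambda=1$, and all terms carrying the factor $1-\lambda$ are omitted below. For $\mathbf{x} = (x_0,x_1,x_2,x_3)$ set
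\[
    \mathcal{D}(\mathbf{x}) := \lambda \log \frac{\ell_0^N \rho_l(x_0)}{\ell_1^N \rho_{l-1}(x_1)} + (1-\lambda) \log \frac{\ell_3^N \rho_{k-1}(x_3)}{\ell_2^N \rho_k(x_2)}.
\]
We suppose that $\mathcal{D}<0$ on all chains and derive a contradiction, in five steps.

\begin{enumerate}
\item \emph{Alignment.} Let
\[
    u(z) := b \min_{y} \big[ p_l(y) + \tfrac12 d(y,z)^2 \big], \qquad v(z) := a \min_{x} \big[ p_k(x) + \tfrac12 d(x,z)^2 \big],
\]
\[
    \Psi(x_1,x_2) := u(x_1) - a\,p_k(x_2) + \frac{d(x_1,x_2)^2}{2(r_2-r_1)}, \qquad A(\mathbf{x}) := \sum_{i=0}^2 \frac{d(x_i,x_{i+1})^2}{2(r_{i+1}-r_i)}.
\]
If $r_1=r_2$, the corresponding quotient is $0$ on the diagonal and $+\infty$ elsewhere. Since $X$ is geodesic, $\min \Psi = \Phi_*$. By the definition of $u$ and $v$,
\begin{equation} \label{eq:action}
    \Psi(x_1,x_2) \leq b\,p_l(x_0) - v(x_3) + A(\mathbf{x}),
\end{equation}
with equality if $x_0$ realizes $u(x_1)$ and $x_2$ realizes $v(x_3)$. By \eqref{eq:opt}, equality holds on the compact set
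\[
    \mathcal{S} := \{\mathbf{x} : (x_0,x_1) \in \spt\pi_l,\ (x_2,x_3) \in \spt\pi_k\}.
\]
Also $A(\mathbf{x}) \geq d(x_0,x_3)^2/2r_3$, with equality exactly when the $x_i$ are the positions at times $r_i$ of a minimizing geodesic.

Suppose that $(x_1,x_2)$ minimizes $\Psi$, that $x_0$ realizes $u(x_1)$, and that $(x_2,x_3) \in \spt\pi_k$. Comparing in \eqref{eq:action} with a geodesic from $x_0$ to $x_3$, we get $A(\mathbf{x}) = d(x_0,x_3)^2/2r_3$. It follows that $\Phi(x_2,x_0) = \Psi(x_1,x_2)$, so $\mathbf{x}$ is a chain.

\item \emph{Localization.} At a minimizer of $\Psi$ we have $\rho_k(x_2)>0$; for $m>1$ this follows from $\Phi_*<0$. So the minimizer can be completed to a chain as in Step 1, and $\rho_{l-1}(x_1)>0$ by assumption. For small $c>0$, the set $\mathcal{G} := \{\Psi \leq \Phi_* + c\}$ is therefore compact, and $\rho_{l-1}(x_1)$ and $\rho_k(x_2)$ are bounded below by a positive constant on it.

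On $\{\mathbf{x} \in \mathcal{S} : (x_1,x_2) \in \mathcal{G}\}$, the function $\mathcal{D}$ is continuous with values in $[-\infty,+\infty)$. As $c \downarrow 0$, these compact sets decrease to a set of chains. We can thus fix $c,\kappa>0$ such that
\begin{equation} \label{eq:margin}
    \mathcal{D}(\mathbf{x}) \leq -\kappa \qquad \text{if } \mathbf{x} \in \mathcal{S} \text{ and } (x_1,x_2) \in \mathcal{G}.
\end{equation}

\item \emph{Penalization.} Let $\Omega$ be a closed ball containing the projections of $\mathcal{G}$ and all minimizing geodesics from $\spt\rho_l$ to $\spt\rho_{k-1}$. For a probability measure $\xi$ on $\Omega^2$ with marginals $\mu_1,\mu_2$, set
\[
    S(\xi) := \lambda \Ent(\mu_1) + (1-\lambda)\Ent(\mu_2), \qquad \mathcal{J}_\epsilon(\xi) := \int \Psi \dd\xi + \epsilon S(\xi).
\]
Let $I$ be the infimum of $\mathcal{J}_\epsilon$. Let $I'$ and $I''$ be its infima over measures concentrated on $\mathcal{G}$ and on $\Omega^2 \setminus \mathcal{G}$. We claim that
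\begin{equation} \label{eq:local}
    I \geq I' - o(\epsilon) \qquad \text{as } \epsilon \to 0.
\end{equation}
Since $S \geq -\log \mm(\Omega)$, we have $\liminf I'' \geq \Phi_* + c$. Testing with measures whose marginals are uniform on small balls around a minimizer gives $I' \to \Phi_*$. Write any $\xi$ as $(1-s)\xi' + s\xi''$, with $\xi'$ concentrated on $\mathcal{G}$ and $\xi''$ on its complement. The superadditivity of $r \log r$ gives
\[
    \mathcal{J}_\epsilon(\xi) \geq (1-s)I' + sI'' + \epsilon\big[ s\log s + (1-s)\log(1-s) \big].
\]
The minimum in $s$ of the right-hand side is $I' - \epsilon \log(1+e^{-(I''-I')/\epsilon})$, which proves \eqref{eq:local}.

\item \emph{One step of the scheme.} Let $\xi$ be concentrated on $\mathcal{G}$, with $\mathcal{J}_\epsilon(\xi)<+\infty$. Then $\mu_1 \ll \rho_{l-1}$, and $\mu_2 \ll \rho_k$ if $\lambda<1$. Given $(x_1,x_2)$ with law $\xi$, draw $x_0$ from the conditional law of $\pi_l$ given $x_1$, and $x_3$ from the conditional law of $\pi_k$ given $x_2$. If $\lambda=1$, choose $x_3$ instead by any Borel selection with $(x_2,x_3) \in \spt\pi_k$. We obtain a law $\Sigma$ on $\mathcal{S}$, with marginals $\mu_0,\dots,\mu_3$.

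The first kernel sends $\rho_{l-1}$ to $\rho_l$, and the second sends $\rho_k$ to $\rho_{k-1}$. A Markov kernel decreases relative entropy, by Jensen's inequality. Hence
\begin{align*}
    \Ent(\mu_0) - \int \log\rho_l \dd\mu_0 &\leq \Ent(\mu_1) - \int \log\rho_{l-1} \dd\mu_1, \\
    \Ent(\mu_3) - \int \log\rho_{k-1} \dd\mu_3 &\leq \Ent(\mu_2) - \int \log\rho_k \dd\mu_2 \qquad (\text{if } \lambda<1).
\end{align*}
The right-hand sides are finite and the densities are bounded, so all terms are finite. With $H_i := \Ent(\mu_i) + N\log\ell_i$, we deduce from \eqref{eq:margin} that
\begin{equation} \label{eq:kernel}
    \lambda(H_0-H_1) + (1-\lambda)(H_3-H_2) \leq \int \mathcal{D} \dd\Sigma \leq -\kappa.
\end{equation}

\item \emph{A better competitor.} Take a geodesic from $\mu_0$ to $\mu_3$ satisfying \eqref{eq:CD}, parametrized on $[0,r_3]$. Represent it by a measure on geodesics of $X$ \cite[Chapter 7]{Vil}. Let $\tilde\xi$ be the joint law of the positions at times $r_1,r_2$, with marginals $\tilde\mu_1,\tilde\mu_2$. It is concentrated on $\Omega^2$. By \eqref{eq:action} and its equality case,
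\[
    \int \Psi \dd\tilde\xi \leq b\int p_l \dd\mu_0 - \int v \dd\mu_3 + \frac{W_2^2(\mu_0,\mu_3)}{2r_3} \leq \int \Psi \dd\xi.
\]
For $i=1,2$, set $\tilde H_i := \Ent(\tilde\mu_i) + N\log\ell_i$ and $\alpha_i := r_i\ell_3/(r_3\ell_i)$. Since $\ell_i$ is affine in $r_i$, we have $1-\alpha_i = (r_3-r_i)\ell_0/(r_3\ell_i)$. Dividing \eqref{eq:CD} by $\ell_i$ gives
\[
    e^{-\tilde H_i/N} \geq (1-\alpha_i) e^{-H_0/N} + \alpha_i e^{-H_3/N},
\]
and therefore $\tilde H_i \leq (1-\alpha_i)H_0 + \alpha_i H_3$. Our choice of $\lambda$ means that $\lambda\alpha_1 = (1-\lambda)(1-\alpha_2)$. Consequently
\begin{equation} \label{eq:convex}
    \lambda \tilde H_1 + (1-\lambda)\tilde H_2 \leq \lambda H_0 + (1-\lambda)H_3.
\end{equation}
Together with \eqref{eq:kernel}, this gives $S(\tilde\xi) \leq S(\xi) - \kappa$. Hence $I \leq I' - \epsilon\kappa$, which contradicts \eqref{eq:local}.
\end{enumerate}

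In the case of $\CD(-K,N)$, we use \eqref{eq:CD} at the midpoint only. There both coefficients equal $1/(2\cosh(\vartheta/2)) \geq \frac12 e^{-\vartheta^2/8}$. This adds $\frac{K}{8} W_2^2(\mu_0,\mu_3) \leq \frac{K}{8}\int d(x_0,x_3)^2 \dd\Sigma$ to the right-hand side of \eqref{eq:convex}. The proof then goes through with $\mathcal{D} + \frac{K}{8}d(x_0,x_3)^2$ in place of $\mathcal{D}$. On a chain the added term is $Kw^2/2$, and $\ell_0\ell_1 + \ell_2\ell_3 = 2\ell_1^2$.
\end{proof}

\section{Harnack Inequalities for the JKO Scheme} \label{sec:Harnack}

The proofs of Theorems \ref{thm:exact} and \ref{thm:sharp} have three parts.
\begin{enumerate}
    \item We show that a Harnack inequality between two indices follows from the two inequalities obtained by lowering either index by one. The constants are given by a comparison sequence depending on a parameter $\theta \in [1,2)$.
    \item For $\theta=1$ this step is always available, and an induction gives Theorem \ref{thm:exact}.
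    \item The sharp constants correspond to $\theta=2$. For $\theta$ close to $2$, the step is available only when the two indices are far enough apart. We then start the induction from Theorem \ref{thm:exact}.
\end{enumerate}
By Lemma \ref{lem:reduction}, we may assume in the first three subsections that $m>1$ and that the flow is regular, provided that our constants behave well as $m \downarrow 1$. Note that $P(\beta^N r) = \beta^\gamma P(r)$ in this case.

\subsection{One-Step Improvement}

\begin{definition}[Comparison sequence]
Let $\theta \in [1,2)$. Set $z_1=1$, and for $i \geq 2$ let $z_i>\theta$ be the unique solution of
\[
    z_{i-1} = (z_i-\theta)(1-1/z_i)^\gamma.
\]
Choose any $\beta_1>0$, and define
\[
    \beta_{i-1} = (1-1/z_i)\beta_i, \qquad a_i = \beta_i^\gamma, \qquad t_i = z_i/a_i.
\]
\end{definition}

The sequences $\beta_i$ and $a_i$ are increasing, and $t_i - t_{i-1} = \theta/a_i$ for $i \geq 2$. Fix $\Gamma \geq 1$ and integers $k_0,l_0 \geq 0$, and set
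\[
    b_j := \Gamma^\gamma a_j, \qquad s_j := \Gamma^{-\gamma} t_j, \qquad \delta_{i,j} := s_j - t_i.
\]
Thus $b_js_j = z_j$ and $s_j - s_{j-1} = \theta/b_j$. When $\delta_{i,j}>0$, we denote by $\mathrm{H}(i,j)$ the statement
\[
    a_i\, p_{k_0+i}(x) \leq b_j\, p_{l_0+j}(y) + \frac{d(x,y)^2}{2\delta_{i,j}} \qquad \text{for all } x,y.
\]
When $\delta_{i,j}=0$, it denotes the same inequality for $x=y$, without the last term.

\begin{proposition}[One-step improvement] \label{prop:step}
Let $i \geq 1$ and $j \geq 2$. Assume either that $\theta=1$ and $\delta_{i,j-1} \geq 0$, or that $\delta_{i,j-1}>0$ and
\begin{equation} \label{eq:cond}
    \frac{s_j}{t_i} \Big( 2-\theta - \frac{(\theta-1)^2}{b_j\delta_{i,j-1}} \Big) \geq 2-\theta + \frac{(\theta-1)^2}{a_i\delta_{i,j}}.
\end{equation}
Suppose that $\mathrm{H}(i,j-1)$ holds, and that $\mathrm{H}(i-1,j)$ holds if $i \geq 2$. Then $\mathrm{H}(i,j)$ holds.
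\end{proposition}

\begin{proof}
If $\theta=1$, we read the terms containing $(\theta-1)^2$ as zero, and \eqref{eq:cond} holds because $s_j>t_i$.

Suppose that $\mathrm{H}(i,j)$ fails. We use Theorem \ref{thm:max} with $k=k_0+i$, $l=l_0+j$, $a=a_i$, $b=b_j$, $\delta=\delta_{i,j} \geq 1/b$ and $\ell_0=s_j$. Then $\Phi_*<0$, and
\[
    \ell_2 = t_i, \qquad \frac{\ell_1}{\ell_0} = \frac{\beta_{j-1}}{\beta_j}, \qquad \frac{\ell_3}{\ell_2} = \frac{\beta_{i-1}}{\beta_i}.
\]
In particular $\ell_3=0$ if $i=1$. For a chain, write
\[
    Y = b_j p_l(y), \qquad Y' = b_{j-1} p_{l-1}(y'), \qquad Z = a_i p_k(x).
\]
Since $\Phi_*<0$, we have $Y + \frac12 \delta w^2 < Z$. Applying $\mathrm{H}(i,j-1)$ to $(x,y')$, and using $\delta = \delta_{i,j-1} + \theta/b$, we obtain
\begin{equation} \label{eq:e1}
    Y' > Y + \tfrac12 e_1 w^2, \qquad e_1 := \delta - \frac{(\delta-1/b)^2}{\delta_{i,j-1}} = \frac1b \Big( 2-\theta - \frac{(\theta-1)^2}{b\,\delta_{i,j-1}} \Big).
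\end{equation}
If $\delta_{i,j-1}=0$, then $y'=x$ and \eqref{eq:e1} holds with $e_1=\delta=1/b$. By \eqref{eq:cond}, $e_1>0$. Hence $Y'>Y \geq 0$ on every chain, and Theorem \ref{thm:max} applies.

If $i=1$, it gives a chain with $Y' \leq Y$, a contradiction. Let now $i \geq 2$ and $Z' := a_{i-1}p_{k-1}(x')$. Multiplying \eqref{eq:max} by $m-1$, we find a chain with $Y>0$ and
\begin{equation} \label{eq:power}
    (Y'/Y)^q \leq Z'/Z, \qquad q := \frac{b\,\ell_0\ell_1}{a\,\ell_2\ell_3} \geq \frac{b}{a} \cdot \frac{s_j}{t_i} \geq 1.
\end{equation}
Here $b \geq a$, because $s_j>t_i$ forces $j>i$. Applying $\mathrm{H}(i-1,j)$ to $(x',y)$, and using $\delta_{i-1,j} = \delta + \theta/a$, gives
\[
    Z' < Z + \tfrac12 e_2 w^2, \qquad e_2 := \frac{(\delta+1/a)^2}{\delta_{i-1,j}} - \delta = \frac1a \Big( 2-\theta + \frac{(\theta-1)^2}{a\,\delta_{i-1,j}} \Big).
\]
Condition \eqref{eq:cond} implies that $qe_1 \geq e_2$. By \eqref{eq:e1}, the inequality $Y<Z$, and Bernoulli's inequality,
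\[
    \Big(\frac{Y'}{Y}\Big)^q > \Big(1+\frac{e_1w^2}{2Z}\Big)^q \geq 1+\frac{e_2w^2}{2Z} > \frac{Z'}{Z}.
\]
This contradicts \eqref{eq:power}.
\end{proof}

\subsection{The Inequality at Every Step}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Take $\theta=\Gamma=\beta_1=1$ and $k_0=l_0=0$. Then $t_1=1$ and $t_{i-1}/t_i = 1-1/z_i = \beta_{i-1}/\beta_i$. It follows that $t_i=\beta_i=B_i$ and $z_i=B_i^{\gamma+1}$. The statements $\mathrm{H}(i,i)$ are trivial. By Proposition \ref{prop:step} and induction on $i+j$, $\mathrm{H}(i,j)$ holds for all $1 \leq i<j$. This is \eqref{eq:exact} for regular flows with $m>1$. Since $B_k$ is continuous in $\gamma \geq 0$, Lemma \ref{lem:reduction} gives the general case.
\end{proof}

We record that $z_i \geq z_{i-1}+\theta$ by definition. In particular $B_k^{\gamma+1} \geq k$.

\subsection{Asymptotically Sharp Constants}

Fix $\bar\gamma>0$. All estimates in this subsection are uniform in $\gamma \in (0,\bar\gamma]$ and $\theta \in [1,2)$, and the positive constants $c,C$ depend only on $\bar\gamma$.

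We have $z_i - z_{i-1} = \gamma+\theta+O(1/z_i)$ and $z_i \geq i$, so $z_i = (\gamma+\theta)i + O(\log(i+1))$. For $i \geq 2$ this gives
\[
    \log \frac{\beta_i}{\beta_{i-1}} = \frac{1}{(\gamma+\theta)i} + O\Big(\frac{\log i}{i^2}\Big).
\]
We can therefore choose $\beta_1 \in [c,C]$ so that, with $\nu := \theta/(\gamma+\theta) \in [c,1]$,
\begin{equation} \label{eq:asymp}
    \beta_i \sim i^{\frac{1}{\gamma+\theta}}, \qquad a_i \sim i^{1-\nu}, \qquad t_i \sim (\gamma+\theta)\, i^\nu \qquad \text{as } i \to \infty.
\end{equation}
The case $\theta=1$ also shows that $B_i \sim ((\gamma+1)i)^{1/(\gamma+1)}$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix $\zeta \in (0,\frac{1}{10})$ and let $k$ be large. Below, $o(1)$ refers to the limit $k \to \infty$ with $\zeta$ fixed. Choose
\[
    \theta = 2-\zeta, \qquad \Gamma = 1+\zeta, \qquad k_0 = \lfloor \zeta k \rfloor, \qquad h = \lfloor \zeta^3 k \rfloor, \qquad l_0 = k_0+h.
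\]
Let $\kappa = \zeta^3/C_0$, where $C_0 \geq 5$ depends only on $\bar\gamma$ and is fixed below. We claim that, for large $k$, $\mathrm{H}(i,j)$ holds on
\[
    \mathcal{I} := \{ (i,j) : 1 \leq i \leq k,\ j \geq 1,\ \delta_{i,j} \geq \kappa k^\nu \}.
\]
If $(i,j) \in \mathcal{I}$, then $j>i$, and $(i-1,j) \in \mathcal{I}$ when $i \geq 2$. We argue by induction on $i+j$, distinguishing two cases.

\emph{Interior case: $(i,j-1) \in \mathcal{I}$.} Since $t_i \leq Ck^\nu$, we have $s_j/t_i \geq 1+c\kappa$. Both $a_i\delta_{i,j}$ and $b_j\delta_{i,j-1}$ are at least $c\kappa k^\nu$. So \eqref{eq:cond} holds for large $k$, and Proposition \ref{prop:step} gives $\mathrm{H}(i,j)$.

\emph{Boundary case: $(i,j-1) \notin \mathcal{I}$.} Now $\delta_{i,j} = \kappa k^\nu + O(1)$. Put $k'=k_0+i$ and $l'=l_0+j$. We multiply \eqref{eq:exact}, written for $k'<l'$, by $a_i/B_{k'}^\gamma$. This gives $\mathrm{H}(i,j)$ provided that
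\begin{equation} \label{eq:two}
    a_i\delta_{i,j} \leq B_{k'}^\gamma (B_{l'}-B_{k'}) \qquad \text{and} \qquad \frac{B_{l'}}{B_{k'}} \leq \Gamma\, \frac{\beta_j}{\beta_i}.
\end{equation}
The first inequality holds for large $k$, because $a_i\delta_{i,j} \leq a_k\delta_{i,j} \leq 2\kappa k$, whereas
\[
    B_{k'}^\gamma (B_{l'}-B_{k'}) \geq h\,(B_{k'}/B_{k'+h})^\gamma \geq h/2.
\]
For the second, set $\Theta := \Gamma^{\gamma/\nu} \geq 1$. By \eqref{eq:asymp}, uniformly in $1 \leq i \leq k$,
\[
    \frac{j}{k} = \Theta \Big( \Big(\frac{i}{k}\Big)^\nu + \frac{\kappa}{\gamma+\theta} + o(1) \Big)^{1/\nu}.
\]
Hence $j \to \infty$ uniformly, and $\Theta i \leq j \leq \Theta i + C\kappa k$ for large $k$. We fix $C_0$ so that $C\kappa \leq \zeta^3$. Then $l' \leq \Theta k' + 2\zeta^3 k$ and $k' \geq \zeta k$, so
\[
    \frac{B_{l'}}{B_{k'}} \leq (1+2\zeta^2+o(1))\, \Theta^{\frac{1}{\gamma+1}}, \qquad \frac{\beta_j}{\beta_i} \geq \frac{\beta_j}{\beta_{\lfloor j/\Theta \rfloor}} = (1+o(1))\, \Theta^{\frac{1}{\gamma+\theta}}.
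\]
Finally,
\[
    \Theta^{\frac{1}{\gamma+1} - \frac{1}{\gamma+\theta}} = \Gamma^{\frac{\gamma(\theta-1)}{(\gamma+1)\theta}} \leq \Gamma^{1/2}, \qquad 1+2\zeta^2 < \Gamma^{1/2}.
\]
This proves \eqref{eq:two} for large $k$, and the claim follows.

\emph{Conclusion.} Let $R=l/k \in [1+\epsilon,1/\epsilon]$, and take $i=k-k_0$, $j=l-l_0$. Set $\Lambda := \Gamma\beta_j/\beta_i$ and $D := a_i\delta_{i,j}$. Letting $k \to \infty$ and then $\zeta \to 0$, we get from \eqref{eq:asymp}, uniformly in $R$ and $\gamma$,
\[
    \Lambda \to R^{\frac{1}{\gamma+2}}, \qquad \frac{D}{k} \to (\gamma+2)\big(R^{\frac{2}{\gamma+2}}-1\big).
\]
The last limit is bounded away from zero. So $(i,j) \in \mathcal{I}$ if $\zeta$ is small and $k$ is large. Dividing $\mathrm{H}(i,j)$ by $a_i$ gives
\[
    P(\rho_k(x)) \leq P(\Lambda^N\rho_l(y)) + \frac{d(x,y)^2}{2D}.
\]
This proves the theorem for regular flows, with the same $k_\epsilon$ for all $\gamma \in (0,\bar\gamma]$. Lemma \ref{lem:reduction} extends it to all flows and to $m=1$.
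\end{proof}

\subsection{Negative Curvature}

\begin{proposition} \label{prop:negative}
Let $m=1$, let $X$ be compact and satisfy $\CD(-K,N)$ with $K>0$, and let $\tau \leq 1/K$. Set $n_k := \min(k,\lfloor 1/(K\tau) \rfloor)$. Then for all $1 \leq k<l$ and all $x,y$,
\[
    \rho_k(x) \leq \prod_{i=k}^{l-1} \Big(1+\frac{1}{n_i}\Big)^N \rho_l(y) \exp\Big( \frac{d(x,y)^2}{2(l-k)\tau} \Big).
\]
\end{proposition}

\begin{proof}
Take $\tau=1$. By subdividing a geodesic from $x$ to $y$, it suffices to treat $l=k+1$. By restarting the flow at step $k-n_k$, we may assume that $kK \leq 1$. With $g_k := \log(k^N\rho_k)$, we must show that $g_k(x) \leq g_{k+1}(y) + \frac12 d(x,y)^2$.

Let $k$ be the first index for which this fails. Apply the last part of Theorem \ref{thm:max} with $\ell_0=k+1$. We obtain a chain, with $y'=x$, such that
\[
    (k+1)\big(g_k(x)-g_{k+1}(y)\big) \leq (k-1)\big(g_{k-1}(x')-g_k(x)\big) + kKw^2,
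\]
where the first term on the right is absent if $k=1$. The left-hand side exceeds $(k+1)w^2/2$. By the minimality of $k$, the right-hand side is at most $(k-1)w^2/2 + w^2$. This is a contradiction.
\end{proof}

\section{Applications: Bounds and Differential Inequalities} \label{sec:appl}

\subsection{$L^\infty$ Bounds}

The sequence $B_k$ is concave, so $B_{2k} \leq 2B_k$ and $B_k^\gamma(B_{2k}-B_k) \geq 2^{-\gamma}k$. Since $\rho_{2k}$ has mass one, its essential infimum on a ball is at most the inverse of the measure of that ball. Theorem \ref{thm:exact} with $l=2k$ therefore gives the following.

\begin{proposition}[$L^1$--$L^\infty$ smoothing] \label{prop:smoothing}
On a $\CD(0,N)$ space, every JKO flow satisfies, for $k \geq 1$, $r>0$ and almost all $x$,
\[
    p_k(x) \leq P\Big( \frac{2^N}{\mm(\ball(x,r))} \Big) + \frac{2^\gamma r^2}{2k\tau}.
\]
\end{proposition}

If $m=1$ and $X$ is compact, Theorem \ref{thm:exact} between the steps $\lfloor k/2 \rfloor$ and $k$ also gives a lower bound. Thus for every $t_0>0$,
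\begin{equation} \label{eq:bounds}
    |\log\rho_k| \leq C(X,t_0) \qquad \text{if } k\tau \geq t_0 \text{ and } \tau \leq t_0/2.
\end{equation}

\subsection{Differential Aronson--B\'enilan Inequality}

Let $X$ and the flow be as in Theorem \ref{thm:diff}(1). By Proposition \ref{prop:opt}, $-\tau p_k$ coincides on $\{\rho_k>0\}$ with a $d^2/2$-concave function. We use the following facts from \cite{CMS}; see also \cite[Chapters 11 and 14]{Vil}.

The function $p_k$ is locally semi-convex in the interior of $\{\rho_k>0\}$. It is thus twice differentiable almost everywhere, and the singular part of its Laplacian is non-negative. It will therefore be enough to prove our inequalities almost everywhere. For almost every $y$ in this set, $\tau\Delta p_k(y) \geq -N$, and $T(y) := \exp_y(\tau\nabla p_k(y))$ is at distance $\tau|\nabla p_k(y)|$ from $y$.

If $k \geq 2$, the Jacobian of $T$ is $J(y) = \rho_k(y)/\rho_{k-1}(T(y))$. The $N$-th root of the Jacobian of $\exp(s\tau\nabla p_k)$ is concave in $s \in [0,1]$, with derivative $\tau\Delta p_k/N$ at $s=0$. Hence
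\begin{equation} \label{eq:Jac}
    J^{1/N} \leq 1 + \frac{\tau}{N}\Delta p_k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:diff}(1)]
The case $k=1$ follows from $\tau\Delta p_1 \geq -N$. For $k \geq 2$, apply \eqref{eq:exact} to the steps $k-1,k$ and the points $T(y),y$. Since $B_k^\gamma(B_k-B_{k-1})=1$, this gives
\[
    P\big( (B_{k-1}/B_k)^N \rho_k(y)/J(y) \big) \leq p_k(y) + \frac{\tau}{2}|\nabla p_k(y)|^2.
\]
Set $\chi := \tau|\nabla p_k|^2/(2m\rho_k^{m-1})$. The right-hand side is at most $P(e^\chi\rho_k(y))$. Therefore
\[
    J^{1/N} \geq \frac{B_{k-1}}{B_k}\, e^{-\chi/N} \geq 1 - B_k^{-\gamma-1} - \frac{\chi}{N},
\]
and we conclude with \eqref{eq:Jac}.
\end{proof}

\subsection{Perelman's Inequality}

\begin{proof}[Proof of Theorem \ref{thm:Perelman}]
Rescaling the metric leaves $F_k$ unchanged, so we take $\tau=1$. Then $\sigma_k^2 - \sigma_k\sigma_{k-1} = 1$. For $k \geq 1$ define
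\[
    \mathcal{W}_k(x,y) := \sigma_{k+1}^2 F_{k+1}(y) - \sigma_{k+1}\sigma_k F_k(x) - \tfrac12 \sigma_{k+1}^2 d(x,y)^2,
\]
and let $\mathcal{W}_0(o,y) := F_1(y) - \frac12 d(o,y)^2$. The density $\rho_1$ is proportional to $e^{-d(o,\cdot)^2/2}$. Bishop's volume comparison gives $\int e^{-d(o,\cdot)^2/2} \dd\mm \leq (2\pi)^{N/2}$. So $\mathcal{W}_0$ is a non-positive constant.

Let $k \geq 1$. We apply Theorem \ref{thm:max} with $l=k+1$, $b=\ell_0=\sigma_{k+1}$, $a=\sigma_k$ and $\delta=1/b$. Then $(\ell_0,\dots,\ell_3) = (\sigma_{k+1},\sigma_k,\sigma_k,\sigma_{k-1})$, and the minimizers of $\Phi$ are the maximizers of $\mathcal{W}_k$. We obtain a chain, with $y'=x$, such that
\[
    \sigma_{k+1}^2 \big(F_{k+1}(y)-F_k(x)\big) \leq \sigma_k\sigma_{k-1} \big(F_k(x)-F_{k-1}(x')\big).
\]
If $k=1$, the right-hand side is $0$ and $x'=o$. Adding $F_k(x) - w^2/2$ to both sides turns this inequality into $\mathcal{W}_k(x,y) \leq \mathcal{W}_{k-1}(x',x)$. By induction, $\mathcal{W}_k \leq 0$ for all $k$, that is,
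\[
    \sigma_{k+1}F_{k+1}(y) \leq \sigma_kF_k(x) + \frac{d(x,y)^2}{2(\sigma_{k+1}-\sigma_k)}.
\]
Summing along a geodesic from $o$, subdivided in proportion to the increments of $\sigma_k$, gives the first inequality of the theorem.

For $k=1$, the second inequality follows from $\mathcal{W}_0 \leq 0$ and $\Delta F_1 \leq N$. For $k \geq 2$, the inequality $\mathcal{W}_{k-1}(T(y),y) \leq 0$ reads
\[
    F_k(y) - \tfrac12\sigma_k^2|\nabla F_k(y)|^2 \leq \sigma_k\sigma_{k-1} \big(F_{k-1}(T(y))-F_k(y)\big) = N\sigma_k\sigma_{k-1} \log \frac{\sigma_k J^{1/N}}{\sigma_{k-1}}.
\]
By $\log r \leq r-1$ and \eqref{eq:Jac}, the last term is at most $N - \sigma_k^2\Delta F_k(y)$.
\end{proof}

\subsection{Li--Yau--Hamilton Inequality on Closed Manifolds}

On a fixed closed manifold, the bounds \eqref{eq:bounds} can be upgraded to second-order estimates. The argument is postponed to Appendix \ref{app:B}.

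\begin{proposition}[Compactness in $C^2$] \label{prop:C2}
Let $m=1$ and let $X$ be a closed manifold with $\Ric \geq 0$. Consider a sequence of JKO flows with steps $\tau \to 0$ and arbitrary initial measures. Along a subsequence, $t \mapsto \log\rho_{\lfloor t/\tau \rfloor}$ converges in $C^2(X)$, locally uniformly in $t>0$, to the logarithm of a positive solution of the heat equation.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:diff}(2)]
If the statement failed along a sequence $\tau \to 0$, Proposition \ref{prop:C2} would give a positive solution of the heat equation on $(0,+\infty) \times X$ with $\Delta\log\rho_t \leq -(1+\epsilon)N/2t$ at some point. This contradicts the theorem of Li and Yau \cite{LY}. Under the additional assumptions, Hamilton's theorem \cite{Ham} states that $D^2\log\rho_t \succeq -1/2t$, and we argue in the same way.
\end{proof}

\appendix

\section{Optimality Conditions and Approximation} \label{app:A}

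\begin{proof}[Proof of Proposition \ref{prop:opt}]
By induction we may assume that $\eta := \rho_{k-1}$ has compact support. Write $\rho,p,\pi$ for $\rho_k,p_k,\pi_k$, and let $c(x,z) := p(x) + d(x,z)^2/2\tau$.

Take $A \subset X^2$ with $\pi(A)>0$, and a bounded set $E$ with $\mm(E)>0$. Let $\pi_A$ and $\mm_E$ be the normalized restrictions, and let $\eta_A$ be the second marginal of $\pi_A$. For small $s>0$, the measure $\pi + s(\mm_E \otimes \eta_A - \pi_A)$ is a plan with second marginal $\eta$. We use its first marginal as a competitor and let $s \downarrow 0$. The difference quotients of a convex integrand are monotone, so we obtain
\[
    -\infty < \int c \dd\pi_A \leq \int c \dd(\mm_E \otimes \eta_A).
\]
It follows that $\varphi(z) := \essinf_x c(x,z)$ is finite. It is locally Lipschitz, because either $X$ is compact or $p \geq 0$. Choose $A$ so that $z$ stays in a small ball, and $E$ so that the essential infimum is almost reached on it. This shows that $c(y,z) \leq \varphi(z)$ for $\pi$-almost all $(y,z)$. If $m>1$, this bounds $d(y,z)$, so $\rho$ has compact support.

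Let $\tilde p(x) := \max_{z \in \spt\eta} [\varphi(z) - d(x,z)^2/2\tau]$. We have $p \geq \tilde p$ $\mm$-almost everywhere, and $p \leq \tilde p$ $\rho$-almost everywhere. Hence $p=\tilde p$ if $m=1$, and $p=\max(\tilde p,0)$ if $m>1$, almost everywhere. With this continuous representative, $\varphi(z) = \min_x c(x,z)$. The inequality $c(y,z) \leq \varphi(z)$ extends to $\spt\pi$ by continuity, which is \eqref{eq:opt}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reduction}]
We first check that one step of the scheme is stable. Let $\eta^n \to \eta$ in $W_2$, and let $\rho^n$ be the minimizer with exponent $m_n$ and datum $\eta^n$. The second moments of $\rho^n$ are bounded, so a subsequence converges narrowly to some $\rho$.

We have $\mathcal{E}_{m_n} \geq \mathcal{E}_m$, and $\mathcal{E}_{m_n} \to \mathcal{E}_m$ on bounded densities with bounded support. By truncation, such densities approximate any competitor in $W_2$ and in energy. Lower semi-continuity then shows that $\rho$ is the minimizer with exponent $m$ and datum $\eta$, and that $W_2(\rho^n,\eta) \to W_2(\rho,\eta)$. The last convergence makes $d^2$ uniformly integrable for the optimal plans between $\rho^n$ and $\eta$. Hence $\rho^n \to \rho$ in $W_2$.

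Now approximate $\rho_0$ in $W_2$ by compactly supported measures. The corresponding regular flows with exponents $m_n$ satisfy $\rho_i^n \to \rho_i$ for every $i$. The hypothesis can be written $\rho_k^n(x) \leq \Xi_n(\rho_l^n(y),d(x,y))$. Here $\Xi_n$ is non-decreasing in both variables, and converges locally uniformly on $[0,+\infty)^2$ to the analogous function $\Xi$ for $m,\Lambda,D$. Denoting by $\langle \cdot \rangle_{x,r}$ the average over $\ball(x,r)$, monotonicity gives
\[
    \langle \rho_k^n \rangle_{x,r} \leq \Xi_n\big( \langle \rho_l^n \rangle_{y,r},\ d(x,y)+2r \big).
\]
For all but countably many $r$ the spheres are negligible, and we can let $n \to \infty$. We conclude by letting $r \to 0$. Almost every point is a Lebesgue point, since $\mm$ is doubling.
\end{proof}

\section{Second-Order Estimates on Closed Manifolds} \label{app:B}

We prove Proposition \ref{prop:C2}. Fix $t_0>0$. Constants depend only on $X$ and $t_0$, and $\tau$ is small. We shall restart the flow finitely many times, each time after a delay of at most $2t_0$. Since $t_0$ is arbitrary, this costs nothing.

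\subsection{Lipschitz bound}

By \eqref{eq:bounds}, after a restart we can subtract a fixed constant from $\log\rho_k$ to obtain functions $f_k$ with $-2A \leq f_k \leq -A<0$. We claim that for $k \geq 1$ and all $x,y$,
\begin{equation} \label{eq:Lip}
    (1+\epsilon_k) f_k(x) \leq f_k(y) + \frac{d(x,y)^2}{2\tau}, \qquad \epsilon_k := \frac{8}{k+7}.
\end{equation}
This is clear for $k=1$. Rescale to $\tau=1$, and let $k \geq 2$ be the first index for which it fails. Apply Theorem \ref{thm:max} with $l=k$, $b=\delta=1$ and $a=1+\epsilon_k$. Divide \eqref{eq:max} by $\ell_0^2$ and let $\ell_0 \to \infty$. The set of chains being compact, we find one, with $y'=x$, such that
\[
    f_k(y) - af_k(x) \geq f_{k-1}(x) - af_{k-1}(x').
\]
Let $\mu := f_k(y) - af_k(x) + w^2/2$, which is negative. Using \eqref{eq:Lip} at step $k-1$ for $(x',x)$, we get
\[
    \mu \geq -2A(\epsilon_{k-1}-\epsilon_k) + \tfrac12(1-a^{-2})w^2.
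\]
On the other hand, \eqref{eq:opt} for $(x,x') \in \spt\pi_k$ gives $f_k(y)-f_k(x) \geq -\frac12(1+2/a)w^2$. Hence $\mu \geq A\epsilon_k - w^2/a$, and so $w^2>aA\epsilon_k$. Since $a-1/a \geq \epsilon_k$, the two bounds give $\epsilon_k^2 < 4(\epsilon_{k-1}-\epsilon_k)$. This is false, which proves \eqref{eq:Lip}.

For $k\tau \geq t_0$, we deduce that $f_k(x)-f_k(y) \leq d(x,y)^2/2\tau + C\tau$. Cutting a geodesic into pieces of length at most $\tau$ gives $|f_k(x)-f_k(y)| \leq C(d(x,y)+\tau)$. For $(y,z) \in \spt\pi_k$, inequality \eqref{eq:opt} with $x=z$ then yields $d(y,z) \leq C\tau$. Using \eqref{eq:opt} once more, $f_k(y)-f_k(x) \leq Cd(x,y)$ whenever $d(x,y) \leq \tau$.

After another restart, we may therefore assume that $f_k := \log\rho_k$ satisfies $\|f_k\|_{C^{0,1}} \leq L$ for all $k \geq 0$.

\subsection{The scheme as a perturbation of the implicit Euler scheme}

Write $C^s$ for the H\"older spaces. Let $G := (1-\tau\Delta)^{-1}$, and set
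\[
    \|h\|_* := \|h\|_\infty + \tau^{1/4}[h]_{C^{1/2}}, \qquad [f]_\tau := \|\sqrt{\tau}\,\nabla f\|_* + \|\tau D^2f\|_*.
\]
The operator $G^j$ is the average of the heat semigroup against a Gamma law of shape $j$ and mean $j\tau$. The smoothing estimates for this semigroup thus give
\begin{equation} \label{eq:smooth}
    \|G^jh\|_{C^{s'}} \leq C_{s,s'} \big(1+(j\tau)^{-(s'-s)/2}\big) \|h\|_{C^s}, \qquad 0 \leq s \leq s'<s+2.
\end{equation}
For $s=1$ the Lipschitz norm can be used on the right. In particular $[Gh]_\tau \leq C\sqrt{\tau}\,\|h\|_{C^{0,1}}$. The maximum principle, and the Schauder estimates for the metric rescaled by $1/\tau$, give $\|Gh\|_\infty \leq \|h\|_\infty$ and $[Gh]_\tau \leq C\|h\|_*$.

If $\psi$ is small in $C^2$, the logarithm of the Jacobian of $\exp(\nabla\psi)$ equals $\Delta\psi + \mathcal{R}[\psi]$. Here $\mathcal{R}[\psi]$ is a smooth function of the point and of $(\nabla\psi,D^2\psi)$, vanishing to second order at $(\nabla\psi,D^2\psi)=0$. Hence
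\begin{equation} \label{eq:rest}
    \|\mathcal{R}[\psi]\|_* \leq C\big( \|\nabla\psi\|_* + \|D^2\psi\|_* \big)^2
\end{equation}
when the right-hand side is small. The Monge--Amp\`ere equation stating that $\exp(\tau\nabla f)$ sends $e^f$ to $\rho_k$ takes the form
\begin{equation} \label{eq:fixed}
    f = G\big(f_k + \mathcal{N}[f]\big), \qquad \mathcal{N}[f] := f_k \circ \exp(\tau\nabla f) - f_k + \mathcal{R}[\tau f].
\end{equation}

Consider $\mathcal{K} := \{f : \|f\|_\infty \leq L+1,\ [f]_\tau \leq A\sqrt{\tau}\}$, for a new constant $A$. It is a convex and compact subset of $C^2(X)$. For $f \in \mathcal{K}$ and $\tau$ small, the function $f_k \circ \exp(\tau\nabla f) - f_k$ is bounded by $LA\tau$ and is $3L$-Lipschitz. Interpolating, and using \eqref{eq:rest}, we get
\begin{equation} \label{eq:N}
    \|\mathcal{N}[f]\|_\infty \leq C_A\tau, \qquad \|\mathcal{N}[f]\|_* \leq C_A\tau^{3/4}.
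\end{equation}
So for $A$ large and then $\tau$ small, the right-hand side of \eqref{eq:fixed} maps $\mathcal{K}$ into itself. This map is continuous for the uniform norm in the target, hence for the $C^2$ norm by compactness. Schauder's fixed point theorem gives a solution $f \in \mathcal{K}$.

We check that $f=f_{k+1}$. As $\tau f$ is small in $C^2$, the map $T := \exp(\tau\nabla f)$ is a diffeomorphism, and it sends $e^f$ to $\rho_k$. Any minimizer $y$ of $f + d(\cdot,z)^2/2\tau$ is within $O(\tau)$ of $z$ and is a critical point, so $y=T^{-1}(z)$. Let $\varphi(z)$ be the minimal value. For every probability density $\rho$,
\[
    \Ent(\rho) + \frac{W_2^2(\rho,\rho_k)}{2\tau} \geq \int f \dd\rho + \frac{W_2^2(\rho,\rho_k)}{2\tau} \geq \int \varphi \dd\rho_k,
\]
with equality for $\rho=e^f$. Thus $e^f$ is the minimizer in \eqref{eq:JKO}.

\subsection{Proof of Proposition \ref{prop:C2}}

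Set $n_k := \mathcal{N}[f_{k+1}]/\tau$. Iterating \eqref{eq:fixed} gives
\begin{equation} \label{eq:Duhamel}
    f_k = G^i f_{k-i} + \tau \sum_{j=1}^i G^j n_{k-j}.
\end{equation}
We take $i = \lceil t_0/\tau \rceil$. By \eqref{eq:N}, $n_k$ is bounded. So \eqref{eq:smooth} shows, after a restart, that $f_k$ is bounded in $C^{3/2}$.

Now \eqref{eq:smooth} gives $\|\tau D^2Gf_k\|_* \leq C\tau^{3/4}$. By \eqref{eq:fixed} and \eqref{eq:N}, it follows that $\|\tau D^2f_{k+1}\|_* \leq C\tau^{3/4}$. Then \eqref{eq:rest} yields
\[
    \tau^{-1}\|\mathcal{R}[\tau f_{k+1}]\|_{C^{1/2}} \leq C\tau^{1/4}.
\]
The other part of $n_k$ is $\int_0^1 \langle \nabla f_k(c_s), \dot c_s/\tau \rangle \dd s$, where $c_s = \exp(s\tau\nabla f_{k+1})$. It is bounded in $C^{1/2}$, and it differs from $\langle \nabla f_k,\nabla f_{k+1} \rangle$ by $O(\tau^{1/2})$. Using \eqref{eq:Duhamel} and \eqref{eq:smooth} again, $f_k$ is bounded in $C^{9/4}$ after a last restart.

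Finally,
\[
    \frac{f_{k+1}-f_k}{\tau} = \Delta f_{k+1} + n_k = \Delta f_{k+1} + \langle \nabla f_k,\nabla f_{k+1} \rangle + O(\tau^{1/4}).
\]
In particular $\|f_{k+1}-f_k\|_\infty \leq C\tau$. Interpolation with the $C^{9/4}$ bound, the Arzel\`a--Ascoli theorem and a diagonal argument in $t_0$ give a subsequence converging in $C^2(X)$, locally uniformly in $t>0$. The limit solves $\partial_t f = \Delta f + |\nabla f|^2$, so $e^f$ solves the heat equation. \qed

\end{document}
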